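\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Sch}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\title{Flips of cyclic quivers \\ and uniqueness of twisted linear periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

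\begin{document}

\begin{abstract}
Settling a problem left open by Chen and Sun, we show that an irreducible representation of $\GL_{p+q}(F)$ carries, up to a scalar, at most one functional transforming under any given character of $\GL_p(F)\times\GL_q(F)$. The local field $F$ is arbitrary, and no character is excluded. The proof runs Gelfand's trick on the space of all matrices, viewed as the representation space of a cyclic quiver whose arrows may be flipped by Fourier transforms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a local field, archimedean or not, of any characteristic. Fix $p,q\ge1$ and put
\[
N:=p+q,\qquad G:=\GL_N(F),\qquad H:=\GL_p(F)\times\GL_q(F)\le G .
\]
A character of $H$ has the form $\chi(h_1,h_2)=\chi_1(\det h_1)\chi_2(\det h_2)$, where $\chi_1,\chi_2$ are characters of $F^\times$, not necessarily unitary. Representations are complex and smooth. For archimedean $F$ they are Casselman--Wallach representations, and functionals on them are continuous. A {\em twisted linear period} of an irreducible representation $\pi$ of $G$ is an element of $\Hom_H(\pi,\chi)$.

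\medskip

For $p=q=1$ these are the split toric periods of $\GL_2$, which are well known to be unique up to a scalar. For general $p=q$ they are the local components of the integrals of Friedberg and Jacquet~\cite{FJ}, in which $\chi$ carries the complex variable of the standard $L$-function.

\begin{question}\label{qu:main}
Is $\dim\Hom_H(\pi,\chi)\le1$ for every $\pi$ and every $\chi$?
\end{question}

For trivial $\chi$ the answer is positive. This is due to Jacquet and Rallis~\cite{JR} for $p$-adic fields, to Aizenbud and Gourevitch~\cite{AG} for archimedean fields, and to Aizenbud, Avni and Gourevitch~\cite{AAG} in odd characteristic. The corresponding untwisted problem for complex symmetric pairs was recently solved in~\cite{LXY,Ge}. For $q=1$ all characters are covered by the multiplicity one theorems~\cite{AGRS,SZ2,AAG}.

The closest earlier result is that of Chen and Sun~\cite{CS}. They answered Question~\ref{qu:main} for $p=q$, in characteristic zero, for all $\chi$ outside an explicit exceptional family. Lu~\cite{Lu} obtained a result of the same kind for $q=p+1$. The exceptions are inherent in the method, which shows that an equivariant distribution on the tangent space of $G/H$ cannot be supported, together with its Fourier transform, on the nilpotent cone. For some characters such distributions do exist; see Example~\ref{ex:delta}. To our knowledge the exceptional characters have remained open. We remove all the restrictions.

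\begin{theorem}\label{thm:main}
For every local field $F$, all $p,q\ge1$, every irreducible representation $\pi$ of $G$ and every character $\chi$ of $H$,
\[
\dim\Hom_H(\pi,\chi)\le1 .
\]
\end{theorem}

The proof has a parallel in the work of Adin, Heged\"us and Roichman~\cite{AHR}. They show that a whole family of finite flip actions is multiplicity-free by applying Gelfand's trick only once, to a single infinite model which covers all of them, after extending the stabilizer by an involution. They call the resulting subgroups {\em proto-Gelfand}, a notion we adapt. Here the role of the common model is played by the space $M_N$ of all $N\times N$ matrices over $F$, to which the matrix coefficients of every $\pi$ extend after a twist.

\begin{defn}\label{def:proto}
The triple $(G,H,\chi)$ is {\em proto-Gelfand} if, for all sufficiently large real $s$, every tempered generalized function $\xi$ on $M_N$ with
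\[
\xi(hgh')=\chi(hh')\,|\det hh'|^s\,\xi(g)\qquad(\forall h,h'\in H)
\]
satisfies $\xi(g^\T)=\xi(g)$.
\end{defn}

Here $|\cdot|$ is the normalized absolute value. The {\em exponent} $\ex(\theta)$ of a character $\theta$ of $F^\times$ is the real number for which $\theta(t)$ has modulus $|t|^{\ex(\theta)}$. The main step is the following.

\begin{theorem}\label{thm:linear}
Assume that $\ex(\chi_1),\ex(\chi_2)\ge-\min(p,q)$. Then every tempered generalized function $\xi$ on $M_N$ with $\xi(hgh')=\chi(hh')\xi(g)$ for all $h,h'\in H$ is invariant under transposition. In particular, every triple $(G,H,\chi)$ is proto-Gelfand.
\end{theorem}

Unlike $G$, the model $M_N$ is linear. Its four blocks are the arrows of a cyclic quiver, and each arrow can be reversed by a Fourier transform. We choose the orientation according to the sign of $\ex(\chi_1/\chi_2)$. With the right choice the degenerate locus supports no equivariant generalized function, and away from it the cycle can be shortened.

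Several ingredients come from elsewhere. The passage to $M_N$ is that of Godement and Jacquet~\cite{GJ}. Partial Fourier transforms are combined with nonlinear shears in~\cite{AGRS}. Lemma~\ref{lem:test} is a form of Bruhat's argument, and its use on unstable points resembles the Kirwan--Ness criterion of McGerty and Nevins~\cite{MN}. The first half of the proof of Lemma~\ref{lem:transpose} is a simple case of Rallis' description of coinvariants of the Weil representation~\cite{Ra}.

\medskip

Flips and the double cover are introduced in Section~\ref{sec:flips}. Section~\ref{sec:proto} deduces multiplicity one from the proto-Gelfand property and shows how to shorten a cycle. The cycle of length two is treated in Section~\ref{sec:two}. Both theorems are proved in Section~\ref{sec:revisited}, where Figure~\ref{fig:overview} summarizes the steps. Section~\ref{sec:final} contains a complement for $p=q$ and two open problems.

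\section{Flip actions on cyclic quivers}\label{sec:flips}

\subsection{Generalized functions}\label{ss:gen}

Fix a nontrivial unitary additive character $\psi$ of $F$ and the self-dual Haar measures on spaces of matrices. These measures identify generalized functions with distributions. We write $\Sch$ for Schwartz--Bruhat spaces and $\delta$ for the Dirac function. For non-archimedean $F$, smooth means locally constant and every generalized function is tempered.

Let $L$ be a product of general linear groups over $F$, with Lie algebra $\fl$, acting linearly and algebraically on a finite dimensional $F$-space $E$. Let $\kappa$ be a character of $L$. A generalized function $\xi$ on $E$ is {\em $\kappa$-equivariant} if $\xi(hX)=\kappa(h)\xi(X)$ for all $h\in L$.

Let $S$ be an open subset of an affine subspace of $E$, such that the action map $L\times S\to E$ is a submersion. The pullback of a $\kappa$-equivariant $\xi$ is then $\kappa\otimes\xi|_S$, for a unique generalized function $\xi|_S$ on $S$. Its support is $S\cap\supp\xi$. It inherits every symmetry of $\xi$ which preserves $S$ and normalizes $(L,\kappa)$.

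\subsection{Flips}

A {\em cyclic quiver} is a cycle with at least two vertices, whose edges are oriented arbitrarily. For a vector $\gamma=(\gamma_v)$ of positive integers, indexed by the vertices, let
\[
E:=\bigoplus_{u\to v}M_{\gamma_v\times\gamma_u},\qquad L:=\prod_v\GL_{\gamma_v}(F).
\]
An element $h\in L$ sends the matrix $x$ on an arrow $u\to v$ to $h_vxh_u^{-1}$.

\begin{defn}
Let $\theta=(\theta_v)$ be a family of characters of $F^\times$. A tempered generalized function $\xi$ on $E$ has {\em type} $\theta$ if
\[
\xi(hX)=|{\det}_E\,h|^{-1/2}\prod_v\theta_v(\det h_v)\cdot\xi(X)\qquad(\forall h\in L).
\]
The {\em flip} of an arrow carrying the variable $x$ reverses this arrow and replaces $\xi$ by
\[
\xi'(x',\ldots):=\int\xi(x,\ldots)\,\psi(\tr xx')\,dx .
\]
\end{defn}

The reversed arrow carries the dual representation of $L$, and the Jacobian of the substitution $x\mapsto h_vxh_u^{-1}$ accounts exactly for the change in $|{\det}_E\,h|^{-1/2}$. This gives the following.

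\begin{observation}\label{obs:flip}
A flip is a bijection between the generalized functions of type $\theta$ for the two orientations.
\end{observation}

\begin{example}\label{ex:delta}
Take two vertices of dimension $n$, with arrows $x:0\to1$ and $y:1\to0$. The generalized function $\delta(y)$ has type $(|\cdot|^{-n},|\cdot|^n)$. Both it and its full Fourier transform are supported on pairs with zero product. Flipping $x$ turns it into the Dirac function at the origin, whereas flipping $y$ turns it into the constant $1$.
\end{example}

\subsection{A double cover}

Suppose that a reflection $v\mapsto\bar v$ of the cycle carries each arrow $u\to v$ to an edge oriented as $\bar v\to\bar u$. We call $(\gamma,\theta)$ {\em symmetric} if $\gamma_{\bar v}=\gamma_v$ and $\theta_{\bar v}=\theta_v^{-1}$ for all $v$. Let $\sigma$ be the involution of $E$ which transposes every matrix and moves it to the reflected arrow. Then $\sigma(hX)=h^*\sigma(X)$, where $h^*_v:=(h_{\bar v}^\T)^{-1}$. Thus $L$ has index $2$ in $L\rtimes\langle\sigma\rangle$, and $\sigma$ preserves the type $\theta$.

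A generalized function $\xi$ is {\em skew} if $\xi\circ\sigma=-\xi$. The second part of the next observation follows from $\tr(x^\T x'^\T)=\tr(xx')$.

\begin{observation}\label{obs:skew}
All generalized functions of a symmetric type are $\sigma$-invariant if and only if the only skew one is zero. Flipping a set of arrows which is stable under the reflection preserves skewness.
\end{observation}

One orientation will be used throughout.

\begin{defn}
For $m\ge1$, the quiver $Q_m$ has vertices $0,\ldots,m$, an arrow $x_0:0\to m$, and arrows $x_i:i-1\to i$ for $1\le i\le m$. For $X=(x_0,\ldots,x_m)\in E$ put $P(X):=x_m\cdots x_1$. We call $X$ {\em singular} if $x_0+\mu P(X)$ is not injective for any $\mu\in F$.
\end{defn}

On $Q_m$ we use the reflection $\bar v=m-v$, so that $\sigma(x_0,x_1,\ldots,x_m)=(x_0^\T,x_m^\T,\ldots,x_1^\T)$.

\section{Proto-Gelfand triples and singular points}\label{sec:proto}

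\subsection{Gelfand's trick}

We need two classical facts. For non-archimedean $F$ they are due to Gelfand and Kazhdan~\cite{GK}; see also~\cite[\S7]{BZ}. For archimedean $F$ see~\cite{AG} and~\cite{AGS}, respectively.

\begin{lemma}\label{lem:GK}\
\begin{itemize}
\item[(i)] A conjugation invariant generalized function on $\GL_k(F)$ is invariant under transposition.
\item[(ii)] The contragredient $\pi^\vee$ of an irreducible representation $\pi$ of $\GL_k(F)$ is isomorphic to the representation $g\mapsto\pi((g^\T)^{-1})$.
\end{itemize}
\end{lemma}

Part (i) also holds on $M_k$, which is covered by the translates of $\GL_k(F)$ by scalar matrices.

\begin{proposition}\label{prop:trick}
If $(G,H,\chi)$ is proto-Gelfand, then $\dim\Hom_H(\pi,\chi)\le1$ for every irreducible $\pi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:GK}(ii), the spaces $\Hom_H(\pi,\chi)$ and $\Hom_H(\pi^\vee,\chi^{-1})$ are isomorphic. Assume that they are nonzero, and take nonzero elements $\ell$ and $\ell'$ in them. The map $f\mapsto\pi(f)\ell'$ is a $G$-equivariant surjection $\Sch(G)\to\pi$, and $f\mapsto\ell(\pi(f)\ell')$ defines a tempered generalized function $\xi$ on $G$. For archimedean $F$, where the surjection is also continuous, see~\cite{SZ1}. We have $\xi(hgh')=\chi(hh')\xi(g)$.

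We claim that, for large $s$, the generalized function $|\det|^s\xi$ has a tempered extension to $M_N$ with the same equivariance. For non-archimedean $F$, let $1_j$ be the indicator function of the matrices whose determinant has valuation $j$, and define the extension by
\[
\Phi\longmapsto\sum_j\langle|\det|^s\xi,\,1_j\Phi\rangle\qquad(\Phi\in\Sch(M_N)).
\]
Each $\Phi$ is bi-invariant under a compact open subgroup of $G$, so in this sum $\xi$ may be replaced by an ordinary matrix coefficient of $\pi$. The sum is thus a Godement--Jacquet integral. It converges absolutely for $s$ beyond a bound depending only on $\pi$~\cite[Theorem 3.3]{GJ}, and it is equivariant.

For archimedean $F$, the functional $\xi$ is continuous for one of the norms
\[
\|f\|_j:=\max_{|\alpha|\le j}\ \sup_{g\in G}\ (1+\|g\|+|\det g|^{-1})^j\,|\partial^\alpha f(g)| .
\]
It extends equivariantly to the completion of $\Sch(G)$ in this norm, on which translations act boundedly. For large $s$, the map $\Phi\mapsto|\det|^s\Phi$ sends $\Sch(M_N)$ continuously into this completion. Indeed, let $\phi$ be a smooth function on $F$, equal to $0$ near $0$ and to $1$ outside a compact set. Then $\phi(\varepsilon^{-1}\det)|\det|^s\Phi$ lies in $\Sch(G)$ and converges to $|\det|^s\Phi$ in norm as $\varepsilon\to0$. This proves the claim.

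By Definition~\ref{def:proto}, $\xi$ is therefore invariant under transposition. Writing $f^\T(g):=f(g^\T)$, we get
\[
\ell\bigl(\pi(f_1)\pi(f)\ell'\bigr)=\ell\bigl(\pi(f^\T)\pi(f_1^\T)\ell'\bigr)\qquad(\forall f,f_1\in\Sch(G)).
\]
Letting $f_1$ vary shows that $\pi(f)\ell'=0$ if and only if $\ell\circ\pi(f^\T)=0$. Hence the kernel of the surjection $f\mapsto\pi(f)\ell'$ is the same for all nonzero $\ell'$. By Schur's lemma, together with the open mapping theorem for archimedean $F$, any two of these surjections are proportional. So are the corresponding functionals $\ell'$.
\end{proof}

\subsection{A test on stabilizers}

Let $L$, $E$ and $\kappa$ be as in Subsection~\ref{ss:gen}.

\begin{lemma}\label{lem:test}
Let $\xi\ne0$ be $\kappa$-equivariant, and let $X$ be a point of $\supp\xi$ at which $\dim\fl X$ is maximal. Let $\lambda$ be an algebraic cocharacter of $L$ which fixes $X$ and has no weights on $E/\fl X$ other than $0$ and $1$. If $d$ is the multiplicity of the weight $1$, then
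\[
\ex(\kappa\circ\lambda)\le-d .
\]
\end{lemma}

\begin{proof}
Choose a $\lambda$-stable complement $Z=Z_0\oplus Z_1$ of $\fl X$ in $E$, where $Z_i$ has weight $i$. The set
\[
S:=\{Y\in X+Z\mid \fl Y+Z=E\}
\]
is open in $X+Z$, contains $X$ and is $\lambda$-stable. The map $L\times S\to E$ is a submersion, so $\eta:=\xi|_S$ is defined. Its support contains $X$, and $\eta(\lambda(t)Y)=\kappa(\lambda(t))\eta(Y)$.

Let $Y=X+z_0+z_1\in\supp\eta$. By maximality, $\dim\fl Y\le\dim E-\dim Z$, so that $\fl Y\cap Z=0$. The derivative of $\lambda(t)Y$ at $t=1$ is $z_1$, which therefore lies in $\fl Y\cap Z$. Thus $\eta$ is supported on $X+Z_0$.

For non-archimedean $F$ it follows that $\eta=\eta_0(z_0)\delta(z_1)$, and hence $\kappa(\lambda(t))=|t|^{-d}$. For archimedean $F$, near $X$ we have a unique finite expansion $\eta=\sum_\alpha\eta_\alpha(z_0)\partial^\alpha\delta(z_1)$. Any nonzero term gives $\kappa(\lambda(t))=|t|^{-d}t^{-|\alpha|}$ for real $t>0$.
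\end{proof}

\subsection{The singular locus}

The points of $E$ are representations of $Q_m$ over $F$. For two such representations $X,Y$ there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\Hom(X,Y)\to\bigoplus_v\Hom(X_v,Y_v)\to\bigoplus_{u\to v}\Hom(X_u,Y_v)\to\Ext^1(X,Y)\to0 .
\end{equation}
In particular, $E/\fl X=\Ext^1(X,X)$. For vectors $\alpha,\beta$ indexed by the vertices put
\[
[\alpha,\beta]:=\sum_{u\to v}\alpha_u\beta_v,\qquad
(\alpha,\beta):=2\,\alpha\cdot\beta-[\alpha,\beta]-[\beta,\alpha]=\sum_{u\to v}(\alpha_u-\alpha_v)(\beta_u-\beta_v).
\]

The quiver $Q_m$ is of affine type $\widetilde A_m$ and has no oriented cycles. The {\em defect} of a representation of dimension $\alpha$ is $\alpha_0-\alpha_m$, and an indecomposable representation is {\em preinjective} if and only if its defect is positive. We use the following standard facts, valid over any field~\cite{DR}. If $I$ is indecomposable and preinjective of dimension $\alpha$, then $(\alpha,\alpha)=2$. If moreover $Y$ has no preinjective summand, then
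\begin{equation}\label{eq:preinj}
\Hom(I,Y)=0\qquad\text{and}\qquad\Ext^1(Y,I)=0 .
\end{equation}
The conditions $(\alpha,\alpha)=2$ and $\alpha_0>\alpha_m$ force $\alpha$ to drop by $1$ along $x_0$ and along exactly one other arrow, and to be constant along the rest. Thus
\begin{equation}\label{eq:root}
\alpha_0=\dots=\alpha_j=\alpha_m+1,\qquad\alpha_{j+1}=\dots=\alpha_m\qquad\text{for some }0\le j<m .
\end{equation}

\begin{defn}\label{def:adapted}
Let $\nu_v:=\ex(\theta_v)$. The pair $(\gamma,\theta)$ is {\em adapted} to $Q_m$ if $\nu_0+\dots+\nu_m=0$ and
\[
c_j:=\nu_0+\dots+\nu_j+\tfrac12(\gamma_0-\gamma_m+\gamma_j-\gamma_{j+1})\le0\qquad(0\le j<m).
\]
\end{defn}

\begin{proposition}\label{prop:singular}
If $(\gamma,\theta)$ is adapted to $Q_m$, then no nonzero generalized function of type $\theta$ is supported on the singular points.
\end{proposition}

\begin{proof}
Suppose that $\xi$ is such a function. Choose $X\in\supp\xi$ with $\dim\fl X$ maximal, and write $P:=P(X)$.

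We first show that $X$ has a preinjective summand. Since $F$ is infinite, $x_0+\mu P$ has a nonzero kernel over $F(\mu)$. This kernel contains a polynomial vector $v_0+\mu v_1+\dots+\mu^rv_r$ with $v_0\ne0$. Then
\[
x_0v_0=0,\qquad Pv_{i-1}=-x_0v_i\quad(1\le i\le r),\qquad Pv_r=0 .
\]
The span $U$ of the $v_i$ thus satisfies $PU\subseteq x_0U$ and $\dim x_0U<\dim U$. The subrepresentation generated by $U$ has positive defect, and hence has a preinjective summand. This summand embeds in $X$, so by~\eqref{eq:preinj} $X$ has a preinjective summand as well.

Write $X=I\oplus Y$, where $I\ne0$ is a sum of preinjective indecomposables and $Y$ has no such summand. Let $\alpha$ and $\beta=\gamma-\alpha$ be their dimensions. Let $\lambda(t)\in L$ act by $t^{-1}$ on $I$ and trivially on $Y$. It fixes $X$. In $\Ext^1(X,X)$, the part of weight $-1$ is $\Ext^1(Y,I)=0$, and the part of weight $1$ is $\Ext^1(I,Y)$. By~\eqref{eq:ext}, the latter has dimension
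\[
d\ge[\alpha,\beta]-\alpha\cdot\beta .
\]
Also $\det_E\lambda(t)=t^{[\alpha,\beta]-[\beta,\alpha]}$. Lemma~\ref{lem:test} now gives
\[
-\tfrac12\bigl([\alpha,\beta]-[\beta,\alpha]\bigr)-\nu\cdot\alpha\le\alpha\cdot\beta-[\alpha,\beta],
\]
that is, $\nu\cdot\alpha\ge-\frac12(\alpha,\beta)$. Since $\alpha_0>\alpha_m$, we conclude that
\[
\nu\cdot\alpha+\tfrac12(\alpha,\gamma)\ge\tfrac12(\alpha,\alpha)>0 .
\]
The left side is linear in $\alpha$, and its value on a vector of the form~\eqref{eq:root} is $c_j\le0$. As $\alpha$ is a sum of such vectors, this is a contradiction.
\end{proof}

\subsection{Contracting an arrow}

Let $m\ge2$ and let $(\gamma,\theta)$ be symmetric. The {\em contraction} of $Q_m$ is the oriented cycle obtained by deleting $x_0$ and merging the vertices $0$ and $m$. It inherits the reflection and the pair $(\gamma,\theta)$, the merged vertex receiving the character $\theta_0\theta_m=1$.

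\begin{corollary}\label{cor:contract}
Let $(\gamma,\theta)$ be symmetric and adapted to $Q_m$, where $m\ge2$. If the contraction has no nonzero skew generalized function of the inherited type, then $Q_m$ has none of type $\theta$.
\end{corollary}

\begin{proof}
Let $\xi$ be skew of type $\theta$, and let $S:=\{x_0=1\}$. This affine subspace is $\sigma$-stable, and it is the representation space of the contraction. The factor of $L$ at the vertex $m$ gives an isomorphism
\[
\GL_{\gamma_m}(F)\times S\longrightarrow\{\det x_0\ne0\}.
\]
Hence $\xi|_S$ is defined, and pairing with a fixed test function on the first factor shows that it is tempered. It is skew. It has the inherited type, since the elements of $L$ with $h_0=h_m$ act on the variable $x_0$ with determinant $1$. So $\xi|_S=0$, and $\xi$ vanishes on $\{\det x_0\ne0\}$.

For $\mu\in F$, the shear $x_0\mapsto x_0+\mu P(X)$ is a polynomial automorphism of $E$ which commutes with $L$ and with $\sigma$. The previous paragraph therefore applies to the composition of $\xi$ with every shear. It follows that $\xi$ is supported on the singular points, and $\xi=0$ by Proposition~\ref{prop:singular}.
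\end{proof}

\section{The cycle of length two}\label{sec:two}

Let $1\le k\le n$. The group $\GL_n(F)\times\GL_k(F)$ and the involution $\sigma$ act on $M_{n\times k}\times M_{k\times n}$ by
\[
(g,h)(x,y)=(gxh^{-1},hyg^{-1}),\qquad\sigma(x,y)=(y^\T,x^\T).
\]
In this section $\xi'$ denotes the flip of the arrow $y$,
\[
\xi'(x,w):=\int\xi(x,y)\,\psi(\tr yw)\,dy\qquad(x,w\in M_{n\times k}).
\]
The reflection interchanges the two arrows, so Observation~\ref{obs:skew} does not apply to this flip. The next lemma is a substitute.

Assume first that $k=n$. Let $\zeta$ be tempered and invariant under the first factor, that is, under $(x,y)\mapsto(gx,yg^{-1})$. Then
\begin{equation}\label{eq:left}
\zeta'(gx,gw)=|\det g|^{-n}\zeta'(x,w).
\end{equation}
Hence there is a unique generalized function $\Xi_\zeta$ on $M_n$ such that
\[
\zeta'(x,w)=|\det x|^{-n}\,\Xi_\zeta(x^{-1}w)\qquad\text{on }\{\det x\ne0\}.
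\]
Note that $\zeta\circ\sigma$ is also invariant under the first factor.

\begin{lemma}\label{lem:transpose}
$\Xi_{\zeta\circ\sigma}(z)=\Xi_\zeta(z^\T)$.
\end{lemma}

\begin{proof}
Regard $(x,w)$ as an element of $M_{n\times2n}$, and let $\Omega$ be the set of such matrices of rank $n$. Let $\mathcal I$ be the space of smooth functions $\phi$ on $\Omega$ with $\phi(gU)=|\det g|^{-n}\phi(U)$. The formula
\[
R\Psi(U):=\int_{M_n}\Psi(xU)\,dx
\]
defines a map $R:\Sch(M_{n\times2n})\to\mathcal I$, continuous for archimedean $F$. The set $\Omega$ is a principal $\GL_n(F)$-bundle over a compact Grassmannian, and on $C_c^\infty(\Omega)$ the map $R$ is integration along the fibres. By~\eqref{eq:left}, the restriction of $\zeta'$ to $\Omega$ is therefore $\Lambda\circ R$, for a functional $\Lambda$ on $\mathcal I$, again continuous for archimedean $F$.

We claim that $\zeta'=\Lambda\circ R$ on all of $\Sch(M_{n\times2n})$. The difference satisfies~\eqref{eq:left} and vanishes on $\Omega$. Suppose that it is nonzero, and let $X$ be a point of maximal rank $r<n$ in its support. We may assume that the last $n-r$ rows of $X$ are zero. Let $\lambda(t)$ multiply these rows by $t$. The space $\mathfrak{gl}_nX$ consists of the matrices whose rows lie in the row space of $X$. So Lemma~\ref{lem:test} applies with $d=(n-r)(2n-r)$, and gives
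\[
-n(n-r)\le-(n-r)(2n-r).
\]
This is false for $r<n$, which proves the claim.

For $\Phi\in\Sch(M_n\times M_n)$ put $\Phi^\flat(x,w):=\int\Phi(x,y)\psi(-\tr yw)\,dy$, so that $\langle\zeta,\Phi\rangle=\langle\zeta',\Phi^\flat\rangle$. Define
\[
f_\Phi(z):=R\Phi^\flat(1,z)=\iint\Phi(x,y)\,\psi(-\tr yxz)\,dx\,dy .
\]
The last expression shows that $f_{\Phi\circ\sigma}=f_\Phi^\T$. Since $\{\det x\ne0\}$ is dense in $\Omega$, the function $f_\Phi$ determines $R\Phi^\flat$. By the claim, it also determines $\langle\zeta,\Phi\rangle$.

Fix $\varphi\in C_c^\infty(\GL_n(F))$ with $\int\varphi(x)\,dx=1$. For $f\in C_c^\infty(M_n)$ define $\Phi_f$ by $\Phi_f^\flat(x,w):=\varphi(x)f(x^{-1}w)$. Then $f_{\Phi_f}=f$ and $\langle\zeta,\Phi_f\rangle=\langle\Xi_\zeta,f\rangle$. The test functions $\Phi_f\circ\sigma$ and $\Phi_{f^\T}$ both give rise to $f^\T$, and therefore
\[
\langle\Xi_{\zeta\circ\sigma},f\rangle=\langle\zeta,\Phi_f\circ\sigma\rangle=\langle\zeta,\Phi_{f^\T}\rangle=\langle\Xi_\zeta,f^\T\rangle .\qedhere
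\]
\end{proof}

\begin{proposition}\label{prop:two}
For all $1\le k\le n$, a tempered generalized function on $M_{n\times k}\times M_{k\times n}$ which is skew and invariant under $\GL_n(F)\times\GL_k(F)$ is zero.
\end{proposition}

\begin{proof}
Let $\xi$ be such a function. We shrink the support of $\xi'$ in three steps.

\smallskip

{\em Step 1: $\xi'$ vanishes where $x$ is injective.}
Define $\zeta$ on $M_n\times M_n$ by $\zeta(\tilde x,\tilde y):=\xi(x,y)$, where $x$ consists of the first $k$ columns of $\tilde x$, and $y$ of the first $k$ rows of $\tilde y$. It is skew and invariant under the first factor. By Lemma~\ref{lem:transpose},
\begin{equation}\label{eq:odd}
\Xi_\zeta(z^\T)=-\Xi_\zeta(z).
\end{equation}
Since $\zeta$ is also invariant under the subgroup $\GL_k(F)$ of the second factor, $\Xi_\zeta$ is invariant under conjugation by this subgroup.

Splitting $\tilde w=(w,w_2)$ after $k$ columns, we have
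\[
\zeta'(\tilde x,\tilde w)=\xi'(x,w)\,\delta(w_2).
\]
Substituting $\tilde w=\tilde xz$ shows that $\Xi_\zeta$ is a generalized function of the first $k$ columns of $z$, times the Dirac function of the other columns. By~\eqref{eq:odd} the same holds for rows. Thus $\Xi_\zeta$ is a generalized function $\Xi_0$ of the upper left $k\times k$ block, times the Dirac function of all other entries. This Dirac function is invariant under transposition and under conjugation by $\GL_k(F)$. So $\Xi_0$ is conjugation invariant and changes sign under transposition, and $\Xi_0=0$ by Lemma~\ref{lem:GK}(i).

Hence $\zeta'$ vanishes where $\tilde x$ is invertible. Every injective $x$ extends to an invertible $\tilde x$, and Step 1 follows.

\smallskip

{\em Step 2: $\xi'$ vanishes where $w$ is injective.}
The full Fourier transform
\[
\eta(u,v):=\iint\xi(x,y)\,\psi(\tr vx+\tr yu)\,dx\,dy
\]
is again skew and invariant. By Fourier inversion, $\eta'(u,w)=\xi'(-w,u)$. Now apply Step 1 to $\eta$.

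\smallskip

{\em Step 3: $\xi'$ vanishes where $w+\mu x$ is injective for some $\mu\in F$.}
The product $\psi(-\mu\tr yx)\,\xi(x,y)$ is skew and invariant, and its flip is $\xi'(x,w-\mu x)$. Apply Step 2 to this product.

\smallskip

Thus $\xi'$ is a generalized function of trivial type on $Q_1$, with $(x_0,x_1)=(w,x)$ and $\gamma=(k,n)$, and it is supported on the singular points. Here $c_0=k-n\le0$, so $\xi'=0$ by Proposition~\ref{prop:singular}.
\end{proof}

\section{Linear periods revisited}\label{sec:revisited}

Write an element of $M_N$ in block form, as a map
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}:V_1\oplus V_2\longrightarrow V_1'\oplus V_2',
\qquad V_1=V_1'=F^p,\quad V_2=V_2'=F^q .
\]
This identifies $M_N$ with the representation space of a cyclic quiver on the four vertices $V_1,V_2,V_1',V_2'$, with $L=H\times H$. Transposition is the involution $\sigma$ of the reflection $V_i\leftrightarrow V_i'$.

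The condition $\xi(hgh')=\chi(hh')\xi(g)$ says that $\xi$ has the symmetric type with the character $\chi_i|\cdot|^{N/2}$ at $V_i'$ and its inverse at $V_i$. Put
\[
r_i:=\ex(\chi_i)+N/2\qquad(i=1,2).
\]

\begin{figure}[htb]
\caption{The three quivers in the proof, with $k=\min(p,q)$ and $n=\max(p,q)$.}\label{fig:overview}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l|l}
Quiver & $(x_0,\ldots,x_m)$ & $\gamma$ & $\nu$ & $c_0,\ldots,c_{m-1}$\\ \hline
$Q_3$ & $(A,C,D',B)$ & $(p,q,q,p)$ & $(-r_1,r_2,-r_2,r_1)$ & $\frac{p-q}2-r_1,\ \ r_2-r_1,\ \ \frac{q-p}2-r_1$\\
$Q_2$ & $(D,B,C)$ & $(q,p,q)$ & $(-r_2,0,r_2)$ & $\frac{q-p}2-r_2,\ \ \frac{p-q}2-r_2$\\
$Q_1$ & $(w,x)$ & $(k,n)$ & $(0,0)$ & $k-n$
\end{tabular}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The hypothesis says that $r_1,r_2\ge|p-q|/2$. It is symmetric in the two blocks, so after interchanging them if necessary we may assume that $r_1\ge r_2$. By Observation~\ref{obs:skew}, we have to show that there is no nonzero skew generalized function of the given type. By Observations~\ref{obs:flip} and~\ref{obs:skew}, this statement is unaffected by flipping an arrow fixed by the reflection.

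Flip $D$ to $D':V_2'\to V_2$. The result is $Q_3$, with $x_0=A$ and the path
\[
V_1\xrightarrow{\ C\ }V_2'\xrightarrow{\ D'\ }V_2\xrightarrow{\ B\ }V_1' .
\]
The first row of Figure~\ref{fig:overview} shows that $(\gamma,\theta)$ is adapted. By Corollary~\ref{cor:contract}, it suffices to treat the contraction. This is the triangle in which $V_1$ and $V_1'$ are merged into a vertex with trivial character.

In this triangle flip $D'$ back to $D:V_2\to V_2'$. The result is $Q_2$, with $x_0=D$ and the path
\[
V_2\xrightarrow{\ B\ }V_1\xrightarrow{\ C\ }V_2' .
\]
By the second row of Figure~\ref{fig:overview}, the pair $(\gamma,\theta)$ is again adapted, so we may contract once more.

We arrive at the space of pairs $(B,C)\in M_{p\times q}\times M_{q\times p}$, with $\sigma(B,C)=(C^\T,B^\T)$ and trivial characters at both vertices. On this space $\det_Eh=1$, so a generalized function of trivial type is invariant. By Proposition~\ref{prop:two}, a skew one is zero.

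Finally, for any $\chi$, the character $\chi|\det|^s$ satisfies the hypothesis when $s$ is large. Thus $(G,H,\chi)$ is proto-Gelfand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:linear} with Proposition~\ref{prop:trick}.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{Equal blocks}

The bound on the exponents in Theorem~\ref{thm:linear} plays no role in Theorem~\ref{thm:main}, because of the twist by $|\det|^s$. For equal blocks it can be dropped altogether.

\begin{proposition}
If $p=q$, then the conclusion of Theorem~\ref{thm:linear} holds for every character $\chi$.
\end{proposition}

\begin{proof}
Flipping all four arrows interchanges sources and targets, and so replaces $(r_1,r_2)$ by $(-r_1,-r_2)$. Together with the interchange of blocks, this lets us assume that $r_1\ge\max(r_2,0)$. The first contraction in Section~\ref{sec:revisited} is then allowed, and so is the second if $r_2\ge0$.

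If $r_2<0$, flip $B$ and $C$ in the triangle instead of $D'$. This gives $Q_2$ with $x_0=D'$ and $\nu=(r_2,0,-r_2)$, which is adapted. Conclude by Corollary~\ref{cor:contract} and Proposition~\ref{prop:two}.
\end{proof}

\subsection{Open problems}

Evaluation at the origin makes the trivial representation of $H$ a quotient of $\Sch(F^p)$. A positive answer to the following question, which concerns the Bump--Friedberg model, would therefore strengthen Theorem~\ref{thm:main} for these $p$ and $q$.

\begin{problem}
Let $q\in\{p-1,p\}$. Is $\dim\Hom_H(\pi\mathbin{\widehat\otimes}\Sch(F^p),\chi)\le1$ for all $\pi$ and all $\chi$?
\end{problem}

The additional vectors lead to a wild quiver, to which the proof of Proposition~\ref{prop:singular} does not apply. In another direction, the anti-involution used here has no analogue over a central division algebra of degree greater than two.

\begin{problem}
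Does Theorem~\ref{thm:main} hold for $\GL_{p+q}$ over every central division algebra over $F$?
\end{problem}

\end{document}
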